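\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Monochromatic solutions by counting]
  {Monochromatic solutions to $x+y=z^2$ by counting in three intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\baselineskip=16pt

\begin{abstract}
Pach, sharpening a theorem of Green and Lindqvist, showed that for large $N$ no 2-colouring of $[N,10^4N^4]$ avoids monochromatic solutions to $x+y=z^2$. We give a simpler proof, which works in $[N,100N^4]$ for all $N\geq 12$. It comes down to comparing the majority colours of two adjacent intervals and of their union.
\end{abstract}

\maketitle

\section{Introduction}

With sixteen colours, as Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{csgys} showed, $\mathbb{N}$ can be coloured so that $x=y=z=2$ is the only monochromatic solution to $x+y=z^2$. Green and Lindqvist \cite{gl} achieved the same with three colours, and proved by Fourier-analytic methods that two colours always leave infinitely many monochromatic solutions. Pach \cite{p} found an elementary proof of the latter result, which locates a solution in $[N,10^4N^4]$ for all large $N$. His proof shows that the colouring is monotonic along the residue classes of a suitable modulus, records where each class changes colour, and then applies a sumset argument to the classes that change late.

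The purpose of this note is to prove Pach's theorem without this analysis of residue classes. We obtain it in the following form.

\begin{theorem}\label{thm}
If $N\geq 12$ and the interval $[N,100N^4]$ is 2-coloured, then it contains a monochromatic solution to $x+y=z^2$. Consequently, the number of monochromatic solutions is infinite for each 2-colouring of $\mathbb{N}$.
\end{theorem}

The order of magnitude $N^4$ is best possible \cite{p}. Kim, Liu and Pach \cite[Theorem~1.2]{klp}, by a much longer argument that covers general polynomials, lowered the upper endpoint to $\lceil N^2/2\rceil^2$ for large $N$. They also observed that it cannot go below $N^4/8$, as the colour classes $[N,N^2/2)$ and $[N^2/2,N^4/8)$ show. In a closing remark we check that $1/8$ is the correct constant.

Some ingredients of our proof come from earlier work. Starting at a change of colour, and using the two squares there to transfer a colour from one number to another, is the idea of Pach \cite{p}; see also \cite[Lemma~2.1]{klp}. Liu, Pach and S\'andor \cite[Section~3.4]{lps} obtain a solution from two nearby changes of colour, by means of residue classes and sumsets. Triples whose pairwise sums are squares are a standard device, familiar for instance from Problem~1 of the 2021 International Mathematical Olympiad. The step that appears to be new is to use such a triple as the endpoints of three intervals, and to count the colours in them.

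Section 2 contains the proof, which relies on no outside result. All intervals are intervals of integers and, as in \cite{gl,p}, a solution may have $x=y$.

We close with some related results. The polynomials $p$ for which every 2-colouring of $\mathbb{N}$ has infinitely many monochromatic solutions to $x+y=p(z)$ are determined in \cite{lps}. If the colour of $z$ is disregarded, then $x+y=z^2$ can be solved with any finite number of colours, by a theorem of Khalfalah and Szemer\'edi \cite{ksz}. An ergodic approach to that theorem was recently given by Bergelson, Pan and Rodr\'iguez-Mart\'in \cite{bpr}.

\section{Proof}

The second statement of Theorem~\ref{thm} follows from the first by letting $N$ grow. So let $N\geq 12$, and suppose that $c:[N,100N^4]\to\{-1,1\}$ has no monochromatic solution. Write $S(u,v)=c(u)+c(u+1)+\dots+c(v)$.

For coloured numbers $z$ and $u\leq v$ we have
\begin{equation}\label{minority}
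c(z)\,S(u,v)\leq -1\qquad\text{if $z$ is even and $u+v=z^2$.}
\end{equation}
Indeed, $[u,v]$ splits into its midpoint $z^2/2$ and pairs $\{i,z^2-i\}$. The midpoint, and at least one member of each pair, must have colour $-c(z)$.

We look for three even numbers to use as $z$. Since $2N^2+2N^2=(2N)^2$, the numbers $2N$ and $2N^2$ have different colours. Hence $c(k)\neq c(k+2)$ for some even $k\in[2N,2N^2-2]$, say $c(k)=1$ and $c(k+2)=-1$. The identities
\[
k+(k^2-k)=k^2,\qquad (k^2-k)+(5k+4)=(k+2)^2
\]
force first $c(k^2-k)=-1$ and then $c(5k+4)=1$. So the colour changes back: there is an even $l\in[k+2,5k+2]$ with $c(l)=-1$ and $c(l+2)=1$.

Now put $u=k^2/2-2l-2$, $v=k^2/2+2l+2$ and $w=l^2-u$, so that
\[
u+v=k^2,\qquad u+w=l^2,\qquad v+w=(l+2)^2.
\]
These three sums increase, so $u<v<w$. As $k\geq 24$, we have $u\geq k^2/2-10k-6\geq k$, and hence $w<l^2$. Thus all the numbers involved lie in $[k,(5k+2)^2]\subseteq[N,100N^4]$. Applying \eqref{minority} with $z=l$, $z=k$ and $z=l+2$ gives
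\[
1\leq S(u,w)=S(u,v)+S(v,w)-c(v)\leq -1-1+1=-1.
\]
This contradiction proves Theorem~\ref{thm}. \qed

\begin{remark}
A few more lines give the sharp constant: there is an absolute constant $C$ such that, for large $N$, every 2-colouring $c$ of $[N,N^4/8+CN^3]$ has a monochromatic solution.

Suppose that $c$ has none, and let $n\in\{N,N+1\}$ be even. As $c(n)\neq c(n^2/2)$, there is a least even $k\geq N$ with $c(k)\neq c(k+2)$, and $k+2\leq (N+1)^2/2$. Say the even numbers in $[N,k]$ have colour $1$ and $c(k+2)=-1$. The proof above reaches a contradiction as soon as $k\geq 24$ and all of $[k,(5k+2)^2]$ is coloured, so $k\geq 2N$.

Let $h=(k+2)^2/2$. Take the largest even $a$ with $a^2\leq h$, and then the largest even $b$ for which $x=a^2+b^2-h$ is at most $k$. Then $a=k/\sqrt2+O(1)$, $b=O(\sqrt k)$ and $x=k-O(\sqrt k)$, with absolute implied constants. So $x$ and $a\pm b$ are even numbers in $[k/2,k]\subseteq[N,k]$, and have colour $1$. The two numbers $h\pm 2ab=h+O(k^{3/2})$ lie in $[N,N^4/8+CN^3]$ for a suitable $C$. Since $x+(h\pm 2ab)=(a\pm b)^2$, both have colour $-1$. But their sum is $(k+2)^2$, a contradiction.
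\end{remark}

\end{document}
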